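\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\E}{\mathcal E}
\newcommand{\Fq}{\mathbb F_q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title[Multiloop $p$-adic String Amplitudes]{Multiloop $p$-adic String Amplitudes, and Local Zeta Functions on Moduli Spaces of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $p$-adic string amplitudes in every genus by integrating the Polyakov measure over all pointed curves defined over a $p$-adic field. The resulting local zeta functions are finite sums of Feynman integrals without ultraviolet divergences. We continue them analytically and locate their possible singularities. For up to $26$ particles, this regularizes the amplitudes at generic Euclidean momenta on the mass shell. We also show that Mumford curves reproduce the Brekke--Freund--Olson--Witten field theory to all loop orders. Curves with split stable reduction give a larger field theory, with one interaction $\Phi^{\#C(\Fq)}/|\Aut C|$ for each smooth projective curve $C$ over the residue field.
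\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the loop expansion of the $p$-adic string. The tree level is well understood. Freund and Olson introduced the amplitudes \cite{FO}, and Zabrodin derived them from a free field on the Bruhat--Tits tree \cite{Za}. Brekke, Freund, Olson and Witten showed that they are the tree amplitudes of a nonlocal scalar field with interaction $\Phi^{p+1}$ \cite{BFOW}. Bocardo-Gaspar, Garc\'{\i}a-Compe\'an and Z\'u\~niga-Galindo proved that the underlying integrals converge on an open set and continue to rational functions, by treating them as Igusa zeta functions \cite{BGZ}. See \cite{BVZ} for the Archimedean case and \cite{BGLZ} for a survey.

String perturbation theory calls for an integral over the moduli space $\M_{g,N}$ of $N$-pointed curves for every genus $g$, and \cite{BGZ} treats $g=0$. For $g\geq1$, Chekhov, Mironov and Zabrodin computed the tachyon correlators on a Mumford curve, and discussed the sum over moduli conjecturally \cite{CMZ}. Recent work identifies the two-point function on a given curve with the N\'eron local height \cite{HJ,Dey}. Our concern is the integral over the curve itself. Does it converge? Can it be continued to the physical values of its parameters? Does it still come from a field theory?

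Let $K$ be a non-Archimedean local field with residue field $\Fq$. We study
\begin{equation}\label{intro}
Z_{g,N}(s,\kk)=\int_{\M_{g,N}(K)}U^{-13}\,q^{-\frac12\E(\kk)-sL}\,d\nu .
\end{equation}
Here $\nu$ is the measure attached to the Mumford form, and $\kk$ is the list of external momenta. The quantities $U$, $\E$ and $L$ are read off from the metric graph of the stable reduction. The factor $U$ plays the role of the determinant of the imaginary part of the period matrix, and $q^{-\E/2}$ is the Koba--Nielsen factor. The regulator $q^{-sL}$ is the complex power of a discriminant, and the physical value is $s=0$. Because $U$ and $\E$ are nonlinear functions of valuations, (\ref{intro}) is not an Igusa zeta function. In general it is not even meromorphic, see Example \ref{ex}.

Theorem \ref{thmA} regularizes (\ref{intro}) for all $g$ and $N$ and every $p$-adic field, with no restriction on the reduction of the curves. The integral converges for large $\re s$, where it is a finite sum of Feynman integrals. For Euclidean momenta it continues to a cut plane, and it continues across each cut except at finitely many thresholds. For $N\leq26$, we prove that at generic momenta on the mass shell the singularity at $s=0$ is at worst a pole. This pole comes from self-energy insertions on external legs. Thus the loop amplitudes are well defined with Witten's $i\varepsilon$ prescription \cite{Wi}.

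Theorem \ref{thmB} identifies the part of (\ref{intro}) coming from curves with split stable reduction. It is the $g$-loop amplitude of the action
\begin{equation}\label{action}
S[\Phi]=\int_{\mathbb R^{26}}\Bigg(\frac{\Phi\,q^{-\Delta/2}\Phi}{2q(q-1)}-\sum_{C/\Fq}\hbar^{g(C)}\frac{\Phi^{\#C(\Fq)}}{|\Aut_{\Fq}C|}\Bigg)\frac{d^{26}x}{(2\pi\log q)^{13}},
\end{equation}
expanded around $\Phi=1$. The sum runs over the isomorphism classes of smooth, projective, geometrically connected curves over $\Fq$. The projective line contributes $\Phi^{q+1}/|PGL_2(\Fq)|$, and keeping only this term gives the action of \cite{BFOW}. The loop amplitudes of that action are exactly the integrals over Mumford curves. The other terms correct it, starting at one loop.

Several ingredients have precedents. Bradley interpreted the tree amplitudes through the stable reduction of pointed lines \cite{Br}. The appearance of Symanzik polynomials in degenerations of string integrands is studied in \cite{To,ABBF}. Sums over stable graphs are treated as Feynman expansions in \cite{GK}. Our regulator is a mass shift, used in the spirit of analytic regularization \cite{Sp}.

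We do not prove that the amplitudes continue to arbitrarily large Minkowski energies. If $K$ has characteristic $p$ with $0<p\leq 2g+1$, our results cover only the curves with stable reduction over $K$. Outside the Mumford locus the normalization of the integrand involves a choice, which is discussed in Remarks \ref{remKN} and \ref{remJac}.

Section \ref{S2} collects the facts about curves and graphs that we need. Section \ref{S3} defines the zeta functions and proves the two theorems.

\section{\label{S2}Curves over Local Fields and Their Graphs}

We write $O$ for the ring of integers of $K$ and $\varpi$ for a uniformizer. The valuation $\ord$, with $\ord\varpi=1$, and the absolute value $|x|=q^{-\ord x}$ are extended to an algebraic closure. We fix $g,N\geq0$ with $2g-2+N>0$, and put $d=3g-3+N$.

\subsection{Stable reduction}

The stack $\Mb=\Mb_{g,N}$ of stable pointed curves is a smooth proper Deligne--Mumford stack over $\mathbb Z$ of relative dimension $d$. The complement $\delta$ of $\M=\M_{g,N}$ is a relative normal crossings divisor \cite{DM,Kn}. Near a stable curve whose nodes are rational there are \'etale coordinates $t_1,\dots,t_d$ with the following property. Each node $e$ corresponds to one coordinate $t_e$, the universal curve has equation $xy=t_e$ at $e$, and $\delta$ is given by $\prod_et_e=0$.

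A pointed curve in $\M(K)$ acquires a stable model over a finite separable extension. The dual graph $\Gamma$ of the geometric special fibre has a vertex $v$ of genus $g_v$ for each component, an edge for each node, and $N$ labelled legs. The edge $e$ has length $\ell_e=\ord t_e>0$. We put $L=\sum_e\ell_e$. These data do not depend on the extension.

The curve is \emph{semistable} if its stable model is defined over $O$. It is \emph{split} if, in addition, Frobenius acts trivially on the vertices and half-edges of $\Gamma$. The split curves with all $g_v=0$ are the \emph{Mumford curves} over $K$ with $N$ marked rational points \cite{Mu72}. In genus zero every pointed curve is of this kind.

\subsection{Integration on $\M(K)$}

A top form on a smooth $K$-variety $V$ defines a measure on $V(K)$ \cite[Chapter 7]{Ig}. The same holds for a form with coefficients in a finite extension of $K$. Measures on $\M(K)$ are defined through \'etale charts $V\to\M$ by the usual rule. For an open set $W\subset V(K)$ and a function $\varphi\geq0$ on isomorphism classes,
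\begin{equation}\label{stack}
\int_W\varphi=\int_{\M(K)}r_W\,\varphi ,
\end{equation}
where $r_W(x)$ counts the pairs formed by a point $w\in W$ and a $K$-isomorphism from its image to $x$.

\subsection{The Mumford form}

Let $\lambda$ be the determinant of the Hodge bundle, and let $\psi_i$ be the cotangent line at the $i$-th marked point. The Mumford isomorphism over $\mathbb Z$, unique up to sign, is
\[
\mu:\lambda^{\otimes13}\otimes\psi_1\otimes\cdots\otimes\psi_N\xrightarrow{\ \sim\ }\Omega^d_{\Mb/\mathbb Z}(2\delta),
\]
see \cite{Mu77,Kn,Fr}. Over $\mathbb C$ it gives the Polyakov measure \cite{BM}. Over $K$, the stable model puts norms $\|\cdot\|$ on the fibres of $\lambda$ and $\psi_i$. For local generators $\alpha$ of $\lambda$ and $\xi_i$ of $\psi_i$ we set
\[
d\nu=\frac{|\mu(\alpha^{13}\otimes\xi_1\otimes\cdots\otimes\xi_N)|}{\|\alpha\|^{13}\,\|\xi_1\|\cdots\|\xi_N\|}.
\]
This does not depend on the generators. In the integral coordinates above,
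\begin{equation}\label{nu}
d\nu=\prod_e|t_e|^{-2}\,|dt_1\wedge\cdots\wedge dt_d| .
\end{equation}
The proofs use only formula (\ref{nu}).

\subsection{Momenta on a graph}

A momentum configuration is $\kk=(k_1,\dots,k_N)\in(\mathbb C^{26})^N$ with $\sum_ik_i=0$. Products of vectors are taken with the standard bilinear form. Real configurations are Euclidean. Minkowski momenta are those whose first coordinate is imaginary and whose other coordinates are real. We say that $\kk$ is \emph{on shell} if $k_i^2=2$ for all $i$. Since the particles are tachyons, there are real configurations on shell whenever $N\geq2$.

Orient the edges of $\Gamma$. A \emph{flow} assigns a vector $k_e$ to each edge so that momentum is conserved at every vertex, with $k_i$ entering through the $i$-th leg. Fix a spanning tree and let $w(\kk)$ be the flow supported on it. For real $\kk$, the real flows are
\[
k_e=u_e+w_e(\kk),\qquad u\in H:=H_1(\Gamma,\mathbb Z)\otimes\mathbb R^{26}.
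\]
We use the same formula for complex $\kk$, keeping $u$ real. Let $h$ be the first Betti number of $\Gamma$. We denote by $du$ the Lebesgue measure in a basis of $H_1(\Gamma,\mathbb Z)$, multiplied by $(\log q/2\pi)^{13h}$.

For weights $\ell_e\geq0$ and real $\kk$, put
\[
U(\ell)=\sum_{T}\prod_{e\notin T}\ell_e,\qquad \E_\ell(\kk)=\min_{u\in H}\sum_e\ell_ek_e^2,
\]
where $T$ runs over the spanning trees. The minimization takes place in each of the $26$ coordinates separately. Hence $\E_\ell(\kk)$ is a linear function of the Gram matrix $(k_ik_j)$, and this defines it for complex $\kk$.

\section{\label{S3}String Zeta Functions of Genus $g$}

\begin{definition}
The \emph{$N$-point string zeta function of genus $g$} is the integral (\ref{intro}), with $U=U(\ell)$ and $\E=\E_\ell$ computed on the metric graph of the stable reduction. Restricting the integral to semistable, split or Mumford curves gives $Z^{\rm ss}_{g,N}$, $Z^{\rm sp}_{g,N}$ and $Z^{\rm Mum}_{g,N}$.
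\end{definition}

\begin{remark}\label{remKN}
We explain why this is the string integrand. Take $g=0$ and distinct points $x_1,\dots,x_N\in O$. Put $d_{ij}=\ord(x_i-x_j)$ for $i\ne j$, and let $d_{ii}$ be the depth, in the tree of balls, of the vertex of $\Gamma$ carrying $x_i$. Then $\E=\sum_{i,j}d_{ij}k_ik_j$ and $\|dx_i\|=q^{-d_{ii}}$. On shell this gives
\[
q^{-\E/2}\prod_i\|dx_i\|^{-1}=\prod_{i<j}|x_i-x_j|^{k_ik_j},
\]
which is the Koba--Nielsen factor of \cite{BGZ}. In any genus, $q^{-\E/2}\prod_i\|\xi_i\|^{-1}$ is the exponentiated N\'eron self-pairing of $\sum_ik_ix_i$, regularized by the $\xi_i$. This follows from the intersection formula for that pairing, see \cite{Zh}. For a Mumford curve with Jacobian $J$, one has $\|\alpha\|\,U=(1-q^{-1})^{-g}\int_{J(K)}|\alpha|$. So $\|\alpha\|U$ is the analogue of the period determinant, and the Mumford isomorphism fixes its exponent $13=26/2$.
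\end{remark}

\subsection{Outline of the proof}

A Gaussian integration turns the nonlinear factors $U$ and $\E$ into an integral over loop momenta (Lemma \ref{gauss}). For fixed loop momenta, the sums over edge lengths become geometric series (Lemma \ref{sum}). Propositions \ref{ss} and \ref{all} write the zeta functions as finite sums of the resulting integrals. Lemma \ref{cont} continues these integrals by a contour deformation, which we construct using convexity. Lemmas \ref{star} and \ref{generic} show that a generic point of the mass shell is not a threshold.

\subsection{Elementary integrals}

Put $x_e=\frac12k_e^2-1+s$, and let $\mathcal D$ be the domain
\[
\re s>1+\tfrac12\Big(\sum_i|\im k_i|\Big)^2,
\]
where $|\cdot|$ is here the Euclidean length.

\begin{lemma}\label{gauss}
If all $\ell_e>0$, then
\[
W(\ell):=U(\ell)^{-13}q^{-\frac12\E_\ell(\kk)+(1-s)L}=\int_Hq^{-\sum_e\ell_ex_e}\,du .
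\]
\end{lemma}

\begin{proof}
By the matrix-tree theorem, the form $\sum_e\ell_eu_e^2$ has determinant $U(\ell)$ on $H_1(\Gamma,\mathbb Z)$. For real $\kk$, complete the square and integrate. Both sides are entire in $\kk$.
\end{proof}

\begin{definition}
Take a graph $\Gamma$, numbers $\beta_e>0$, and finitely many nonzero vectors $(m_{je})_e$, $j\in J$, with non-negative rational entries. Put $X_j=\sum_em_{je}x_e$. The associated \emph{elementary integral} is
\begin{equation}\label{elem}
I(s,\kk)=\int_H\frac{q^{-\sum_e\beta_ex_e}}{\prod_{j\in J}(1-q^{-X_j})}\,du .
\end{equation}
\end{definition}

\begin{lemma}\label{sum}
For $n\in\mathbb Z_{\geq0}^J$, put $\ell_e(n)=\beta_e+\sum_jn_jm_{je}$. The series $\sum_nW(\ell(n))$ and the integral (\ref{elem}) converge absolutely and locally uniformly on $\mathcal D$, and they are equal there.
\end{lemma}

\begin{proof}
Each $w_e(\kk)$ is, up to sign, a partial sum of the $k_i$. Therefore, on a compact subset of $\mathcal D$, there is $c>0$ with $\re x_e\geq\frac12|\re k_e|^2+c$ for all $e$ and $u$. The sum over $n$ of the integrals in Lemma \ref{gauss} is then dominated by a convergent geometric series times a Gaussian integral. We may sum under the integral sign.
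\end{proof}

\subsection{Computation of the semistable part}

Let $\Gamma$ be a stable graph of genus $g$ with $N$ legs. Its automorphisms are the permutations of vertices and half-edges that preserve incidences, genera and each leg. For $\sigma\in\Aut\Gamma$, consider the stable pointed curves over $\Fq$ together with an identification of their geometric dual graph with $\Gamma$ under which Frobenius acts as $\sigma$. Let $n(\Gamma,\sigma)$ be the number of such objects, each weighted by the inverse of its number of automorphisms. We use the same weighting in $\#\M_{g,n}(\Fq)$. Normalizing the curve at its nodes gives
\begin{equation}\label{count}
n(\Gamma,1)=\prod_v\#\M_{g_v,n_v}(\Fq),
\end{equation}
where $n_v$ is the valence of $v$, legs included.

\begin{proposition}\label{ss}
For every $K$, and $(s,\kk)\in\mathcal D$,
\begin{equation}\label{ssf}
Z^{\rm ss}_{g,N}(s,\kk)=q^{-d}\sum_\Gamma\sum_{\sigma\in\Aut\Gamma}\frac{n(\Gamma,\sigma)}{|\Aut\Gamma|}\int_H\prod_c\frac{q^{|c|}-1}{q^{\sum_{e\in c}x_e}-1}\,du ,
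\end{equation}
where $c$ runs over the orbits of $\sigma$ on the edges. The terms with $\sigma=1$ give $Z^{\rm sp}_{g,N}$. Those with $\sigma=1$ and all $g_v=0$ give $Z^{\rm Mum}_{g,N}$.
\end{proposition}

\begin{proof}
Fix $\bar x\in\Mb(\Fq)$, with graph $\Gamma$ and Frobenius action $\sigma$. Choose an \'etale chart over $O$ with a rational point above $\bar x$. Let $B$ be the set of its $O$-points reducing to that point, with the boundary removed.

Isomorphisms between generic fibres extend uniquely to stable models. By Hensel's lemma, the function $r_B$ in (\ref{stack}) therefore equals $|\Aut\bar x|$ on the curves reducing to $\bar x$, and vanishes elsewhere. So $Z^{\rm ss}_{g,N}$ is the sum over $\bar x$ of $|\Aut\bar x|^{-1}$ times the integral over $B$.

Frobenius permutes the branches of $\delta$ at $\bar x$ as it permutes the nodes. For an orbit $c$, one branch is defined over the unramified extension $O_c$ of degree $|c|$. Let $t_c$ be its equation. The conjugates of $t_c$ are equations for the other branches of the orbit. Let $E$ be the number of edges. Completing the $t_c$ to a coordinate system identifies $B$ with
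\[
\prod_c(\varpi O_c\smallsetminus\{0\})\times(\varpi O)^{d-E},
\]
and all edges of $c$ have length $\ell_c=\ord t_c$. Since $O_c$ is unramified, $|dt_1\wedge\cdots\wedge dt_d|$ is the product of the Haar measures giving mass one to $O_c$ and $O$. By (\ref{nu}), the subset with prescribed lengths $\ell_c\geq1$ has $\nu$-measure
\[
q^{2L}q^{-(d-E)}\prod_c(1-q^{-|c|})q^{-|c|\ell_c}=q^{L}q^{-d}\prod_c(q^{|c|}-1).
\]
Now apply Lemma \ref{sum}, with all $\beta_e=1$ and with the indicator vectors of the orbits. The integral over $B$ is $q^{-d}$ times the integral in (\ref{ssf}). Finally, the graph of each $\bar x$ has $|\Aut\Gamma|$ identifications with $\Gamma$, which gives the stated coefficients.
\end{proof}

\begin{example}\label{ex}
For $g=0$, $N=4$, $s=0$ and $\kk$ on shell, the right side of (\ref{ssf}) is
\[
\frac{q-2}{q}+\frac{q-1}{q}\sum_{j=2}^4\frac1{q^{1+k_1k_j}-1},
\]
the Freund--Olson amplitude. For $g=N=1$ we have $\kk=0$ and $\#\M_{1,1}(\Fq)=q$. The graph with one loop has two automorphisms, each with $n(\Gamma,\sigma)=1$. Hence
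\[
Z^{\rm ss}_{1,1}(s)=1+(1-q^{-1})\sum_{\ell\geq1}\frac{q^{(1-s)\ell}}{\ell^{13}},
\]
which has a logarithmic branch point at $s=1$.
\end{example}

\subsection{Computation for arbitrary reduction}

For $g\geq1$ the curves that are not semistable cannot be neglected. They form a set of positive measure, and their stable reduction may require wild ramification.

\begin{proposition}\label{all}
Assume that the characteristic of $K$ is $0$ or greater than $2g+1$. Then the integral $Z_{g,N}$ converges absolutely on $\mathcal D$, and it is a finite linear combination of elementary integrals with positive constant coefficients.
\end{proposition}

\begin{proof}
\textbf{Step 1: compactification.} If $g=0$, let $Y^\circ=\M_K$ and $G=1$. Otherwise choose a prime $a\geq3$ not dividing $q$. In characteristic $p>0$, choose it to be a primitive root modulo $p$. Then $G=GL_{2g}(\mathbb Z/a)$ has order prime to $p$, because $p-1>2g$. Let $Y^\circ\to\M_K$ be the $G$-torsor of bases of the $a$-torsion of the Jacobian. The normalization $Y_1$ of $\Mb_K$ in $Y^\circ$ is a projective scheme, see \cite{De} and \cite[2.24]{dJ}.

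There are finitely many continuous homomorphisms $\rho$ from the absolute Galois group of $K$ to $G$. In characteristic $p$ this holds because they are tame. Let $Y^{\circ,\rho}\subset Y_1^\rho$ be the corresponding twists. Counting isomorphisms of torsors shows that the functions $r_W$ for $W=Y^{\circ,\rho}(K)$ add up to $|G|$. By (\ref{stack}),
\[
\int_{\M(K)}=\frac1{|G|}\sum_\rho\int_{Y^{\circ,\rho}(K)} .
\]

Fix $\rho$. The cover $Y_1^\rho\to\Mb_K$ is tamely ramified along $\delta$. By Abhyankar's lemma it is log \'etale, so $Y_1^\rho$ is log smooth over $K$. A log regular scheme has a log blow-up that is regular \cite{Ni}. We obtain a smooth projective $Y\supset Y^{\circ,\rho}$ and a morphism $Y\to\Mb_K$. The boundary of $Y$ has normal crossings and is the preimage of $\delta$. Since the morphism is log \'etale, a generator of $\Omega^d_{\Mb}(\delta)$ pulls back to a generator of the top logarithmic forms on $Y$.

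\textbf{Step 2: local form.} Let $y\in Y(K)$. The geometric branches of the boundary through $y$ fall into Galois orbits, indexed by $j$. Choose a branch in each orbit, with field of definition $K_j$ and analytic equation $z_j$ over $K_j$. The conjugates of the $z_j$ have independent differentials. So there are $K$-analytic coordinates $((z_j),z')$ near $y$, with values in $\prod_jK_j\times K^{d'}$. On $K$-points, all conjugates of $z_j$ have the same valuation.

Choose a finite Galois extension $K'$ containing the $K_j$, over which the curve attached to $y$ has a stable model with rational nodes. Let $\Gamma$ be the graph of its special fibre. Enlarging $K'$, we lift this model to an integral \'etale chart of $\Mb$ with coordinates $t_1,\dots,t_d$. The morphism $Y\to\Mb$ lifts analytically to the chart near $y$. All nearby points of $Y^{\circ,\rho}(K)$ thus have the same stable reduction, with lengths $\ell_e=\ord t_e$.

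The zeros of $t_e$ lie in the boundary. Hence $t_e$ is an analytic unit times a monomial in the conjugates of the $z_j$. After shrinking the neighbourhood,
\[
\ell_e=b_e+\sum_ja_{je}\ord z_j,\qquad b_e\in\mathbb Q,\quad a_{je}\in\mathbb Z_{\geq0}.
\]
For each $j$ some $a_{je}$ is positive, because the boundary maps into $\delta$. By (\ref{nu}) and the last assertion of Step 1, we may also assume that
\[
d\nu=c\,q^{L}\prod_jd^\times z_j\;dz',
\]
where $c>0$ is constant and $d^\times z_j$ is a Haar measure on $K_j^\times$.

\textbf{Step 3: summation.} The manifold $Y(K)$ is compact. It is therefore a finite disjoint union of sets, each of which is a product of balls in one of these coordinate systems. Fix such a set, and let $J$ consist of the $j$ whose ball contains $0$. For $j\notin J$, $\ord z_j$ is constant. For $j\in J$, it runs through an arithmetic progression, and all the corresponding spheres have the same $d^\times z_j$-measure.

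The lengths thus run through $\ell_e(n)=\beta_e+\sum_{j\in J}n_jm_{je}$ with $n\in\mathbb Z_{\geq0}^J$. Here $m_{je}$ is $a_{je}$ divided by the ramification index of $K_j$. Each $\beta_e$ is positive, since it is the length of an edge of an actual curve. The integral over our set is a positive constant times $\sum_nW(\ell(n))$, and Lemma \ref{sum} applies.
\end{proof}

\subsection{Continuation of the elementary integrals}

Fix an elementary integral, and write
\[
m_j=\sum_em_{je},\qquad Q_j=\frac1{2m_j}\sum_em_{je}k_e^2,\qquad X_j=m_j(Q_j-1+s).
\]
Choose an integer $M\geq1$ divisible by the numerators of all the $m_j$, and put
\[
\Theta=\frac{2\pi}{M\log q}\,\mathbb Z,\qquad \Omega=\mathbb C\smallsetminus\{s;\ \re s\leq1,\ \im s\in\Theta\}.
\]
A denominator in (\ref{elem}) can vanish only if $Q_j-1+s\in i\Theta$. For real $\kk$ and non-empty $S\subseteq J$, define
\[
\tau_S(\kk)=\min_{u\in H}\max_{j\in S}Q_j(u,\kk).
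\]
The function $\max_{j\in S}Q_j^{1/2}$ is a seminorm in $(u,\kk)$. So the minimum is attained, and $\tau_S^{1/2}$ is a seminorm in $\kk$.

\begin{lemma}\label{cont}
Let $\kk_0$ be real.

\noindent(i) The integral $I$ is holomorphic in $(s,\kk)$ near $(s_0,\kk_0)$ for each $s_0\in\Omega$.

\noindent(ii) Let $s_0=1-r+i\theta$ with $r\geq0$ and $\theta\in\Theta$. Assume that $r\neq\tau_S(\kk_0)$ for all $S$. Then $I$ continues holomorphically from the side $\im s>\theta$ to a neighbourhood of $(s_0,\kk_0)$. The same holds from the side $\im s<\theta$.
\end{lemma}

\begin{proof}
We write $Q_j(u)$ for $Q_j(u,\kk_0)$. A bound on $Q_j(u)$ bounds all the $k_e$ that occur in $X_j$. This observation makes the estimates below uniform in $u$.

(i) There is $B$ such that $\re X_j\geq1$ when $Q_j(u)\geq B$ and $(s,\kk)$ is near $(s_0,\kk_0)$. When $Q_j(u)\leq B$, the number $Q_j-1+s$ stays uniformly close to the segment $s_0-1+[0,B]$, which misses $i\Theta$. So the denominators are bounded away from zero. The numerator has Gaussian decay, since all $\beta_e>0$.

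(ii) Choose $\eta>0$ with $|\tau_S(\kk_0)-r|>3\eta$ for all $S$. If $\tau_S(\kk_0)<r$, choose $u^S\in H$ with $Q_j(u^S)\leq r-3\eta$ for all $j\in S$. For the other $S$, including $S=\varnothing$, put $u^S=0$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,r+\eta]$ and to $0$ on $[r+2\eta,\infty)$. Define
\[
\chi_S=\prod_{j\in S}\chi(Q_j)\prod_{j\notin S}\big(1-\chi(Q_j)\big),\qquad v(u)=u-\sum_{S\subseteq J}\chi_S(u)\,u^S .
\]
The $\chi_S$ add up to $1$. The function $v(u)-u$ and its first derivatives are bounded. We claim that
\begin{equation}\label{push}
|Q_j(u)-r|\leq\eta\quad\Longrightarrow\quad dQ_j(u)\big(v(u)\big)\geq2\eta .
\end{equation}
Indeed, suppose that $|Q_j(u)-r|\leq\eta$ and $\chi_S(u)\neq0$. Then $j\in S$ and $\tau_S(\kk_0)<r+2\eta$, so $\tau_S(\kk_0)<r$. By convexity,
\[
dQ_j(u)(u-u^S)\geq Q_j(u)-Q_j(u^S)\geq2\eta .
\]
Averaging with the weights $\chi_S(u)$ gives (\ref{push}).

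Now deform $H$ to the contour $u+i\varepsilon v(u)$, with $0\leq\varepsilon\leq\frac12$. Since $v_e-k_e$ is bounded, $\re(k_e+i\varepsilon v_e)^2\geq\frac12k_e^2-C$ for a constant $C$. So the Gaussian decay persists, and again $\re X_j\geq1$ when $Q_j(u)$ exceeds some bound $B$. When $Q_j(u)\leq B$ and $s=s_0+iy$, the value of $Q_j-1+s$ on the contour is
\[
\big(Q_j(u)-r+O(\varepsilon^2)\big)+i\big(\theta+y+\varepsilon\,dQ_j(u)(v(u))\big),
\]
where the error term is real and $dQ_j(u)(v(u))$ is bounded.

Take $y,\varepsilon\geq0$ small and not both zero. If $|Q_j(u)-r|>\eta$, the real part has absolute value at least $\eta/2$. Otherwise, by (\ref{push}), the imaginary part exceeds $\theta$ by an amount that is small and at least $y+2\eta\varepsilon$. In both cases the value stays at a positive distance from $i\Theta$, uniformly in $u$. This remains true under small changes of $(s,\kk)$.

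For small $y>0$, Stokes' theorem therefore lets us move the contour from $\varepsilon=0$ to a fixed small $\varepsilon_0>0$. The integral over the new contour is holomorphic near $(s_0,\kk_0)$. For the other side, replace $v$ by $-v$.
\end{proof}

\subsection{Thresholds on the mass shell}

The point $s=0$ is a threshold when $\tau_S(\kk)=1$ for some $S$. Off shell this happens only on a set of measure zero, by homogeneity. That argument fails on shell, where the momenta cannot be rescaled.

Assume $2\leq N\leq26$. Let $\mathcal G$ be the convex set of positive semidefinite $N\times N$ matrices with diagonal entries $2$ and row sums $0$. Such a matrix has rank at most $25$. So $\mathcal G$ is the set of Gram matrices of real configurations on shell, and each of them is realized with zero energies.

A bridge of $\Gamma$ is \emph{external} if it separates exactly one leg from the remaining legs. It carries the momentum $\pm k_i$ of that leg, so that $x_e=s$ on shell.

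\begin{lemma}\label{star}
Let $\ell_e\geq0$ be weights with $\sum_e\ell_e=1$. If $\E_\ell=2$ identically on $\mathcal G$, then every edge with $\ell_e>0$ is an external bridge.
\end{lemma}

\begin{proof}
Let $T$ be any spanning tree. Draw $T$ and the legs in the plane. This orders the legs cyclically, so that each edge of $T$ splits them into two cyclic intervals, one of which may be empty. Number the legs in this order. Take orthonormal vectors $y_i$, $i\in\mathbb Z/N$, and put $k_i=y_i-y_{i-1}$. This configuration is on shell.

In the flow supported on $T$, an edge has $k_e^2=2$ if it lies in $T$ and has legs on both sides. Every other edge has $k_e=0$. Since $\E_\ell=2$ and $\sum_e\ell_e=1$, the weights are supported on edges of the first kind. This holds for every $T$, and any edge that is not a bridge is omitted by some spanning tree. So the weights are supported on bridges with legs on both sides.

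Now take the configuration with $k_ik_j=-2/(N-1)$ for $i\neq j$. A bridge with $b$ legs on one side has $k_e^2=2b(N-b)/(N-1)$. For $1\leq b\leq N-1$ this is at least $2$, with equality only for $b=1$ and $b=N-1$. As $\E_\ell=2$, every bridge of positive weight is external.
\end{proof}

\begin{lemma}\label{generic}
Let $S\subseteq J$ be non-empty. Suppose that each $X_j$ with $j\in S$ involves an edge that is not an external bridge. Then $\tau_S$ depends only on the Gram matrix, and $\{\tau_S=1\}$ is closed and nowhere dense in $\mathcal G$.
\end{lemma}

\begin{proof}
For a probability vector $\gamma=(\gamma_j)_{j\in S}$, put $\ell_e(\gamma)=\sum_j\gamma_jm_{je}/m_j$. These weights add up to $1$. The function $\sum_j\gamma_jQ_j$ is convex in $u$ and linear in $\gamma$, so the minimax theorem gives
\[
\tau_S=\max_\gamma\tfrac12\E_{\ell(\gamma)} .
\]
Thus $\tau_S$ is a function of the Gram matrix. It is continuous on $\mathcal G$, since it is continuous in $\kk$ and the real configurations on shell form a compact set.

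Suppose that $\tau_S=1$ on a non-empty open subset of $\mathcal G$. Choose a point of this subset in the relative interior of $\mathcal G$, and a vector $\gamma$ attaining the maximum there. The affine function $\E_{\ell(\gamma)}$ has a local maximum, equal to $2$, at that point. Hence it is identically $2$ on $\mathcal G$. By Lemma \ref{star}, any $X_j$ with $\gamma_j>0$ involves only external bridges. This contradicts the hypothesis.
\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{thmA}
Let $K$ have characteristic $0$ or greater than $2g+1$.

\noindent(1) The integral $Z_{g,N}(s,\kk)$ converges absolutely and is holomorphic on $\mathcal D$. It is a finite sum of positive multiples of elementary integrals. If $g\geq1$ and $\kk$ is real, it diverges for every real $s<1$.

\noindent(2) There are an integer $M\geq1$ and finitely many squared seminorms $\tau_1,\dots,\tau_b$ on real momenta with the following properties. For real $\kk$, the function $Z_{g,N}$ continues holomorphically to the cut plane $\Omega$ defined by $M$. It continues further across each cut, from either side, except possibly at the points with $\re s=1-\tau_i(\kk)$ for some $i$. These continuations are jointly holomorphic in $s$ and in nearby complex momenta.

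\noindent(3) Let $2\leq N\leq26$. There is a closed nowhere dense set $\mathcal T\subset\mathcal G$ with the following property. Let $\kk_0$ be real and on shell, with Gram matrix outside $\mathcal T$. Then, for some integer $n\geq0$, the function $s^nZ_{g,N}(s,\kk)$ continues from $\im s>0$ to a holomorphic function near $s=0$, for all complex $\kk$ on shell near $\kk_0$.

For $Z^{\rm ss}_{g,N}$, $Z^{\rm sp}_{g,N}$ and $Z^{\rm Mum}_{g,N}$, these assertions hold over every non-Archimedean local field.
\end{theorem}

\begin{proof}
(1) Convergence, holomorphy and the decomposition follow from Lemma \ref{sum} and Propositions \ref{ss} and \ref{all}. For $g\geq1$, choose a trivalent stable graph with all $g_v=0$ that has a loop edge. It has $n(\Gamma,1)=1$. Fix the lengths of the other edges. Then $\E$ does not depend on the length $\ell$ of the loop, and $U$ is proportional to $\ell$. The corresponding Mumford curves contribute a positive multiple of $\sum_\ell\ell^{-13}q^{(1-s)\ell}$, which diverges for $s<1$. The integrand is positive, so the whole integral diverges.

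(2) Apply Lemma \ref{cont} to each elementary integral. Take a common $M$, and let the $\tau_i$ be all the functions $\tau_S$ that occur.

(3) Consider one elementary integral. If $X_j$ involves only external bridges, then $X_j=m_js$ on shell. The factor $(1-q^{-m_js})^{-1}$ comes out of the integral and has a simple pole at $s=0$. Remove all such factors. What remains is an elementary integral for which every $S$ satisfies the hypothesis of Lemma \ref{generic}. Let $\mathcal T$ be the union of the finitely many sets $\{\tau_S=1\}$ obtained in this way. It is closed and nowhere dense. Outside it, Lemma \ref{cont}(ii) applies with $r=1$ and $\theta=0$.
\end{proof}

We can now define the \emph{regularized $g$-loop amplitude} as the constant term at $s=0$ of the continuation in (3). It is holomorphic in the momenta near $\kk_0$. If $\kk_0$ has zero energies, its domain includes all nearby Minkowski momenta on shell. A stable tree of genus zero has no external bridges. So for $g=0$ there is no pole, and (\ref{ssf}) gives the tree amplitudes of \cite{BFOW,BGZ}.

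To state the second theorem, write $\Phi=1+\phi$ and add the regulator to (\ref{action}):
\[
S_s=S+\frac{q^s-1}{2q(q-1)}\int_{\mathbb R^{26}}\phi\,q^{-\Delta/2}\phi\;\frac{d^{26}x}{(2\pi\log q)^{13}} .
\]
By the \emph{$g$-loop $N$-point amplitude} of $S_s$ we mean the coefficient of $\hbar^{g-1}$ in the formal sum of connected Feynman graphs of $e^{-S_s/\hbar}$. The $N$ external propagators and the delta function of momentum conservation are omitted, and so are the terms of $S_s$ that do not depend on $\phi$.

\begin{theorem}\label{thmB}
Let $K$ be any non-Archimedean local field, and let $(s,\kk)\in\mathcal D$.

\noindent(1) The $g$-loop $N$-point amplitude of $S_s$ is $q^{3g-3+N}Z^{\rm sp}_{g,N}(s,\kk)$.

\noindent(2) If only $C=\mathbb P^1$ is kept in (\ref{action}), this amplitude is $q^{3g-3+N}Z^{\rm Mum}_{g,N}(s,\kk)$.
\end{theorem}

\begin{proof}
A pointed curve is a curve together with an ordered list of distinct rational points. Hence, for $2g'-2+n>0$,
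\[
\#\M_{g',n}(\Fq)=\sum_{g(C)=g'}\frac{n!}{|\Aut_{\Fq}C|}\binom{\#C(\Fq)}{n}.
\]
This is $n!$ times the coefficient of $\phi^n$ in $\sum_{g(C)=g'}(1+\phi)^{\#C(\Fq)}/|\Aut_{\Fq}C|$.

Apart from constants, the only terms not covered by this formula are the linear and quadratic terms of $\mathbb P^1$. Since $|PGL_2(\Fq)|=(q+1)q(q-1)$, they are $\phi/(q(q-1))$ and $\phi^2/(2(q-1))$. The first cancels the linear part of the kinetic term. Up to a constant, the density of $S_s$ is therefore
\[
\frac12\,\phi\,\frac{q^{-\Delta/2-1+s}-1}{q-1}\,\phi-\sum_{2g'-2+n>0}\hbar^{g'}\,\#\M_{g',n}(\Fq)\frac{\phi^n}{n!}.
\]
The Feynman graphs of this action are the stable graphs. An edge contributes $\hbar(q-1)/(q^{x_e}-1)$, and a vertex contributes $\hbar^{g_v-1}\#\M_{g_v,n_v}(\Fq)$. The volume element in (\ref{action}) gives each loop the measure $(2\pi\log q)^{13}d^{26}u/(2\pi)^{26}$, so the loop measure is $du$. The total power of $\hbar$ is $h-1+\sum_vg_v=g-1$, and the symmetry factor is $|\Aut\Gamma|^{-1}$.

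By (\ref{count}), the sum of the graphs of genus $g$ is $q^d$ times the sum of the terms with $\sigma=1$ in (\ref{ssf}). This proves (1). Keeping only the vertices of genus zero proves (2).
\end{proof}

\begin{remark}\label{remJac}
One may prefer to replace $\|\alpha\|U$ by $\int_{J(K)}|\alpha|$ for all curves. For a split curve, the N\'eron model of $J$ has $U$ components, all rational. Counting the points of its special fibre gives
\[
\int_{J(K)}|\alpha|=\|\alpha\|\,U\,(1-q^{-1})^h\prod_vq^{-g_v}\,\#J_{C_v}(\Fq),
\]
where the $C_v$ are the normalized components of the reduction. Theorem \ref{thmB} then holds with two changes. The term of $C$ in (\ref{action}) is multiplied by $(q^{g(C)}/\#J_C(\Fq))^{13}$, and the volume element is multiplied by $(1-q^{-1})^{13}$.
\end{remark}

\begin{remark}
The tree amplitudes are given by one rational expression in $q$ and the $q^{-k_ik_j}$, for all $q$. The loop amplitudes carry more arithmetic. By (\ref{ssf}), $q^dZ^{\rm ss}_{g,N}$ tends to $\#\M_{g,N}(\Fq)$ as $s\to+\infty$. For $K=\mathbb Q_p$, $g=1$ and $N=11$, this count differs from a polynomial in $p$ by the $p$-th coefficient of Ramanujan's cusp form of weight $12$ \cite{Ge}.
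\end{remark}

\end{document}
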